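# Soliton interferometry with narrow barriers: full contrast far above the ionization threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naldesi *et al.* (arXiv:2201.10479) found numerically that a six-atom bright soliton still gives interference fringes when it has enough kinetic energy to disintegrate. We study their interferometer for $N$ atoms in the continuum, with a Gaussian barrier, and prove that as $N\to\infty$ the signal converges to the ideal, $N$-fold enhanced fringe. For a barrier of any fixed width, however narrow compared with the soliton, this holds at energies sufficient to ionize $N/(\ln N)^{2k}$ atoms, where $k$ is an absolute constant. A barrier about $(\ln N)^k$ soliton widths wide works at any fixed multiple of the complete dissociation energy. The proof uses the exact $N$-body dynamics.

## I. Introduction

Bright solitons are attractive for matter-wave interferometry because a soliton can act as one particle of mass $Nm$. Its phase then responds to a force $N$ times more strongly than that of an atom. The difficulty is to split its center of mass (CoM) coherently without breaking it apart.

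The starting point is the proposal of Weiss and Castin [1], in which a barrier turns the soliton into a superposition of "all atoms left" and "all atoms right." They keep the CoM kinetic energy $E$ below the energy $\Delta$ needed to remove one atom. Their rigorous bounds on the scattering amplitudes [2] require $E<\Delta$. In that regime, Gertjerenken *et al.* [3,4] obtained $N$-fold fringes from two collisions in a harmonic trap.

Above $\Delta$, the evidence we know of is numerical. Streltsov *et al.* [5] found superpositions for 100 atoms with a few ionization channels open. Naldesi *et al.* [6,7] saw distorted fringes for five and six atoms above the complete dissociation energy $E_{\rm diss}$. They left open how the contrast depends on the number of atoms that the soliton is allowed to lose.

That slow collisions should be elastic is Massey's criterion [8]. For classical nonlinear Schrödinger solitons there are theorems of this kind [9–11]. They do not settle the quantum problem, for two reasons. A single emitted atom can reveal the path, so the state must be controlled in norm. Also, the CoM wavepacket becomes macroscopically delocalized at the barrier top, where a single mean-field trajectory cannot describe it.

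Our main result is that the contrast tends to one whenever the Massey parameter is below an inverse power of $\ln N$ (within the range stated in Sec. III). For a fixed narrow barrier, this raises the provably coherent energy from $\Delta$ to $N\Delta$ divided by a power of $\ln N$.

The proof adapts three known ideas: the iterative construction of slow manifolds [12], commuting a gradient through a ground-state generator [13], and measuring the distance from a mean-field state by a single functional [14].

## II. Description of the model system

### A. The Hamiltonian

We set $\hbar=m=1$ and use the healing length $\ell=2\hbar^2/(m|g|N)$ as the unit of length, so that $g=-2/N$. On bosonic wavefunctions,

$$H_\omega=H+\sum_i\Big(\tfrac12\omega^2x_i^2+Fx_i\Big),\qquad H=H_0+\sum_iV(x_i),\tag{1}$$

$$H_0=-\frac12\sum_i\partial_{x_i}^2-\frac2N\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=\lambda\,v(x/\sigma),\quad v(s)=e^{-s^2/2}.\tag{2}$$

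The trap of frequency $\omega$ is the mirror and the force $F$ is the phase object. The force stays on throughout the cycle.

### B. The soliton and its ionization thresholds

Let $X$ and $P$ be the CoM position and the total momentum, and let $y_i=x_i-X$. Define

$$\partial_i=\partial_{x_i}-\frac1N\sum_j\partial_{x_j},\qquad A_i=\frac1N\sum_j\operatorname{sgn}(x_i-x_j),\qquad D_i=\partial_i+A_i .$$

Then

$$H_0=\frac{P^2}{2N}-E_{\rm diss}+\frac12\sum_iD_i^\dagger D_i .\tag{3}$$

The internal ground state $\phi\propto\exp\big(-N^{-1}\sum_{i<j}|x_i-x_j|\big)$ [15] satisfies $D_i\phi=0$. The rest of the internal spectrum begins an energy $\Delta$ above it [2,16], and

$$\Delta=\frac{N-1}{2N},\qquad E_{\rm diss}=\frac{N^2-1}{6N}.\tag{4}$$

Removing $n$ atoms costs at most $n\Delta$.

Under $|\phi|^2$, the spacings between neighboring atoms are independent exponential variables with rates $2j(N-j)/N\ge1$. Hence

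$$\Big\langle \exp\big(\tfrac12\max_{i,j}|x_i-x_j|\big)\Big\rangle_\phi\le N^{C}.\tag{5}$$

## III. The regime of interest: a small Massey parameter

### A. Beam-splitting

The soliton arrives with velocity of order $\sqrt\lambda$, and the gap is of order one. We therefore define

$$\eta=\sqrt\lambda/\sigma,\qquad \epsilon=(1+\lambda)\eta,\qquad \Lambda=\ln N .\tag{6}$$

Fix any $\sigma_0>0$. We assume

$$\sigma\ge\sigma_0,\qquad \eta\ge N^{-1/4},\qquad \epsilon\le\Lambda^{-k},\tag{7}$$

where $k$ is a large absolute constant. The lower bound on $\eta$ only excludes energies far below those of interest.

The mean-field potential of the CoM is $N\lambda U(X/\sigma)$, where

$$U(s)=\tfrac12\int v(s+y/\sigma)\operatorname{sech}^2y\,dy .\tag{8}$$

This is a convolution of two even functions that decrease strictly away from zero, and it tends to $v$ as $\sigma\to\infty$. Thus $sU'(s)\le0$ everywhere, and $-U'(s)/s\ge c$ for $|s|\le1$, uniformly in $\sigma\ge\sigma_0$.

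### B. Preparation and mirrors

The atoms start in the ground state of $H_0$ plus a harmonic trap centered at $-L_0$. For a chosen incident momentum $P_0$ and r.m.s. packet length $\delta X$ at the barrier, we set

$$L_0=\frac{P_0}{N\omega},\qquad \omega_{\rm preparation}=2N\omega^2\delta X^2,\qquad \theta=\frac{2NFL_0}{\omega}.\tag{9}$$

The incident energy is $E=P_0^2/2N$. The limit $\omega\to0$ is always taken with $N$, the barrier, $P_0$, $\delta X$ and $\theta$ fixed.

### C. Conventions for estimates

We write $A\lesssim B$, or $A=O(B)$, if $|A|\le C\Lambda^{k'}B$. Here $C$ depends only on $\sigma_0$, and $k'$ is absolute and independent of $k$. We choose $k$ last, so that a positive power of $\epsilon$ beats every such factor. Inequalities written with $C$ or $c$ contain no hidden logarithms.

A term is *negligible* ("negl") if it is at most $N^{-n}$, for a fixed $n$ large enough to absorb all powers of $N$ that occur. By (7), all parameters are bounded by powers of $N$.

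## IV. A complete interferometric cycle

### A. The prediction for the fringes

Let $\mathrm{Prob}_{\rm left}$ and $\mathrm{Prob}_{\rm right}$ be the probabilities that *all* $N$ atoms are on the respective side of the barrier at time $T=2\pi/\omega$.

**Theorem.** *There is an absolute constant $k$ with the following property. Assume (7) and $N\ge N_0(\sigma_0)$, and let $\delta X=\sigma\epsilon^{-1/8}/\sqrt2$. Then there is an incident energy with $|E/(N\lambda U(0))-1|\le\epsilon$ such that, for all $|\theta|\le\sqrt N$,*

$$\limsup_{\omega\to0}\Big(\big|\mathrm{Prob}_{\rm left}-\sin^2\theta\big|+\big|\mathrm{Prob}_{\rm right}-\cos^2\theta\big|\Big)\le\epsilon^{1/20}.\tag{10}$$

Two choices of parameters are of particular interest.

- **A narrow barrier.** Fix any $\sigma$ and take $\eta=\Lambda^{-k}/2$. The fringes become ideal at $E\simeq \frac14\sigma^2U(0)\,N/(\ln N)^{2k}$.
- **Energies above complete dissociation.** Fix $q>1$ and take $\lambda=q/6$, $\sigma=(1+\lambda)\sqrt\lambda\,(\ln N)^k$. The fringes become ideal while $E/E_{\rm diss}\to q$.

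### B. A derivation of Eq. (10) from the properties of the beam splitter

For a CoM wavefunction $\psi$, define

$$\Omega_\pm\psi=\lim_{t\to\pm\infty}e^{iHt}e^{-iH_0t}(\psi\otimes\phi).$$

These isometries exist by Cook's method [17] and (5). The elastic scattering operator $S=\Omega_+^\dagger\Omega_-$ is a contraction commuting with $P^2$ and with parity. It is therefore described by transmission and reflection amplitudes $\mathsf t(|P|)$ and $\mathsf r(|P|)$, with $|\mathsf t\pm\mathsf r|\le1$.

**Proposition.** *Under (7) there are $P_0$, with $E$ as in the Theorem, and constants $\mathsf t_0,\mathsf r_0$ with the following property. Let $\psi$ be $e^{\pm iP_0X}$ times a normalized real Gaussian of r.m.s. width $\delta X$ and arbitrary center. Then*

$$1-\|S\psi\|^2\lesssim\epsilon^{1/8},\qquad \|S\psi-\mathsf t_0\psi-\mathsf r_0\psi(-\,\cdot)\|\lesssim\epsilon^{1/16},\tag{11}$$

$$\big||\mathsf t_0|^2-\tfrac12\big|+|\mathsf t_0^2+\mathsf r_0^2|\lesssim\epsilon^{1/16}.\tag{12}$$

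We prove this in Secs. V and VI. Here we deduce the Theorem.

#### 1. One passage between turning points

The force moves the trap center to $x_0=-F/\omega^2=-\theta/2P_0$. Up to a constant,

$$H_\omega=H+\tfrac12N\omega^2(X-x_0)^2+\tfrac12\omega^2\sum_i y_i^2 .$$

Let $\mathcal U(t)$ be the CoM oscillator propagator about $x_0$. Up to a global phase,

$$\limsup_{\omega\to0}\big\|e^{-iH_\omega T/2}\big(\mathcal U(-T/4)\psi\otimes\phi\big)-\mathcal U(T/4)S\psi\otimes\phi\big\|\le\big(\|\psi\|^2-\|S\psi\|^2\big)^{1/2}.\tag{13}$$

To see this, approximate $\psi$ and $S\psi$ by functions whose Fourier transforms are smooth and compactly supported away from $P=0$. For $|t|<T/4$, $\mathcal U(t)$ is free evolution for a time $\tan(\omega t)/\omega$, followed by a dilation by $\cos\omega t$ and a position-dependent phase.

Nonstationary phase and (5) then show that the barrier term applied to these states has norm at most a constant times $t^{-2}$, uniformly in $\omega$. By Duhamel's formula, dropping the barrier for $t_0\le|t|\le T/4$ costs a constant times $1/t_0$. Dropping $\frac12\omega^2\sum y_i^2$ costs a constant times $\omega$.

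For $|t|\le t_0$, the evolution converges strongly to that of $H$, by monotone convergence of the quadratic forms. Letting $\omega\to0$ and then $t_0\to\infty$ leaves the error $\|\Omega_-\psi-\Omega_+S\psi\|$. This equals the right side of (13).

#### 2. Recombination

As $\omega\to0$, the prepared internal state tends to $\phi$, by the variational principle and the gap. Up to a phase and a vanishing error, the prepared CoM state is $\mathcal U(-T/4)\psi$. Here $\psi=e^{iP_0X}\mathcal G(X-x_0)$, and $\mathcal G$ is the centered Gaussian of width $\delta X$.

Apply (13) and (11). The propagator $\mathcal U(T/2)$ is, up to a phase, the reflection $X\to2x_0-X$. The state incident on the barrier for the second time is therefore

$$\mathsf t_0\,\psi(2x_0-X)+\mathsf r_0\,\psi(X-2x_0).$$

Apply (13) and (11) again, to each term. The left-moving output is

$$e^{-iP_0X}\big[\mathsf t_0^2e^{-i\theta}\mathcal G(X-x_0)+\mathsf r_0^2e^{i\theta}\mathcal G(X+3x_0)\big]+O(\epsilon^{1/16}).$$

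The envelopes differ in norm by $O(|x_0|/\delta X)\lesssim N^{-1/4}\le\epsilon$. By (12), the squared norm of this output is $\sin^2\theta+O(\epsilon^{1/16})$. The right-moving output has squared norm $\cos^2\theta+O(\epsilon^{1/16})$.

The last quarter period maps momentum to position by $X-x_0=P/N\omega$. As $\omega\to0$, all atoms therefore end on the side given by the sign of $P$. This proves (10) for $k$ large enough.

## V. Suppression of ionization

We now work with $H$ alone, in the variables

$$s=X/\sigma,\qquad p=\frac{P}{N\sqrt\lambda}=-ih\partial_s,\qquad \tau=\eta t,\qquad h=\frac1{N\sigma^2\eta}.$$

By (7), $h\lesssim\eta^3$ and $h\lesssim N^{-3/4}$. The Hamiltonian becomes

$$H=\frac\eta h\Big[\frac{p^2}2+\frac1N\sum_iv(s+y_i/\sigma)\Big]+\frac12\sum_iD_i^\dagger D_i-E_{\rm diss}.\tag{14}$$

Thus $dp/d\tau=-f_{\rm e}$, where $f_{\rm e}=N^{-1}\sum_iv'(s+y_i/\sigma)$.

We write $\hat b=\mathrm{Op}(b)$ for the Weyl quantization of $b(s,p)$, treating the $y_i$ as parameters. We use the following standard facts [18]. Suppose $|\partial^\alpha b_j|\le C_\alpha d_j^{-|\alpha|}$ with $d_j\ge\sqrt h$. Then $\hat b_j$ is bounded, and

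$$\hat b_1\hat b_2=\mathrm{Op}(b_1b_2)+O\Big(\frac h{d_1d_2}\Big),\qquad [\hat b_1,\hat b_2]=ih\,\mathrm{Op}(\{b_1,b_2\})+O\Big(\frac{h^2}{d_1^2d_2^2}\Big).\tag{15}$$

For $d_j=1$, symbols with disjoint supports have a negligible product. Also for $d=1$, the isometric coherent-state transform $\mathcal B$ obeys $\|\mathcal B\hat b-b\mathcal B\|\le C\sqrt h$.

### A. The soliton dressed by the barrier

Let $a=C_0\Lambda$, with $C_0$ a large absolute constant, and let $I=[-a,a]$. Functions on $I$ are extended by constants outside $I$.

The empirical profile is $M_{\rm e}(y)=N^{-1}\sum_j\operatorname{sgn}(y-y_j)$, so that $A_i=M_{\rm e}(y_i)$. Its free mean-field value is $\tanh y$. For any profile $M$, define

$$\langle q\rangle_M=\tfrac12[q(a)+q(-a)]-\tfrac12\int_Iq'M\,dy .\tag{16}$$

Integration by parts gives $\langle q\rangle_{M_{\rm e}}=N^{-1}\sum_jq(y_j)$. Given a real function $\beta$, define also

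$$\mathcal E[M]=M'+M^2-1+2\Big[\beta M+\beta(-a)-\int_{-a}^y\beta'M\Big].\tag{17}$$

We will replace $D_i$ by $D_i+\gamma(y_i)$, where $\gamma$ depends on the CoM variables.

**Lemma 1.** *There are a complex function $\gamma(y;s,p)$ and a real function $M(y;s,p)$, defined for $y\in I$, $s\in\mathbb R$, $|p|\le2\Lambda^4$, with $\gamma'(\pm a)=0$ and the following properties. Put $\beta=\operatorname{Re}\gamma$, $f=\langle v'(s+\cdot/\sigma)\rangle_M$ and $\mathcal D=p\partial_s-f\partial_p$. Then*

$$\mathcal E[M]=0,\qquad\int_IM=0,\qquad\langle\gamma\rangle_M=0,\tag{18}$$

$$\tfrac12\gamma''-(M+\gamma)\gamma'+i\eta\mathcal D\gamma+V'(\sigma s+y)=c_*(s,p)+{\rm negl},\tag{19}$$

*where $c_*\lesssim\eta^2\sigma$ is independent of $y$. The functions $\gamma,\gamma',\gamma''$, $M-\tanh$, $(M-\tanh)'$ and $f-U'$, and their $(s,p)$ derivatives, are $O(\eta^2/\cosh(s/\Lambda))$. Moreover, $M(\pm a)=\pm1+{\rm negl}$, and $f$ is even in $p$ and odd in $s$.*

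*Proof.* Take $\kappa=\gamma'$ as the unknown and write $\tilde M=M-\tanh$. The first equation in (18) has linear part $\tilde M'+2\tanh(y)\tilde M$. Its homogeneous solution is $\operatorname{sech}^2y$, so it is invertible on functions of zero mean, with an $O(1)$ inverse in the sup norm.

For small $\kappa$, the contraction principle therefore solves (18). It gives $\gamma,\tilde M,\tilde M'$ as analytic functions of $(\operatorname{Re}\kappa,\operatorname{Im}\kappa)$, vanishing at $\kappa=0$ and with $O(1)$ Lipschitz constants.

Equation (19) reads $\frac12\kappa'-\tanh(y)\kappa+J[\kappa]={\rm const}$, where

$$J[\kappa]=V'(\sigma s+y)-V'(\sigma s)-(\tilde M+\gamma)\kappa+i\eta\mathcal D\gamma .$$

For given $J$, the solution vanishing at $\pm a$ is

$$(\mathcal TJ)(y)=2\cosh^2y\int_y^a(J-\bar J)\operatorname{sech}^2y'\,dy',$$

where $\bar J$ is the $\operatorname{sech}^2$-weighted mean on $I$. For $y<0$ one may integrate from $-a$ instead. Hence $\|\mathcal TJ\|_{C^1}\le C\|J\|_\infty$.

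Iterate $\kappa_{n+1}=\mathcal TJ[\kappa_n]$ from $\kappa_0=0$, for $n_*=\lceil C_0\Lambda\rceil$ steps. Continue the real and imaginary parts separately to the complex domains

$$|\operatorname{Im}s|<2-n/n_*,\qquad |p|<(4-n/n_*)\Lambda^4 .$$

Let $\|\cdot\|_n$ be the sup norm on the $n$th domain, with weight $|\cosh(s/\Lambda)|$. Since

$$V'(\sigma s+y)-V'(\sigma s)=\eta^2\int_0^yv''(s+y'/\sigma)\,dy',$$

we have $\|\kappa_1\|_1\lesssim\eta^2$. By Cauchy's estimate, each $(s,p)$ derivative costs a factor at most $Cn_*$. Thus

$$\|\kappa_{n+1}-\kappa_n\|_{n+1}\lesssim\eta\,\|\kappa_n-\kappa_{n-1}\|_n ,$$

and the same bound holds for the increments of $J$. For $k$ large the ratio is below $1/e$. So $\kappa_{n_*}$ obeys the stated bounds and solves (19) up to a negligible error. The bound on $f-U'$ follows from (16).

Differentiating $\mathcal E[M]=0$ gives $M''=-2(M+\beta)M'$, so $M'(\pm a)$ is negligible. Evaluating $\mathcal E[M]=0$ at $\pm a$, and using $\langle\beta\rangle_M=0$, gives the boundary values of $M$.

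Finally, each step preserves the symmetries $\gamma(y;s,-p)=\overline{\gamma(y;s,p)}$ and $\gamma(-y;-s,-p)=-\gamma(y;s,p)$. These give the parity properties of $f$. ∎

### B. An auxiliary absorbing evolution

Let $j(x)=(1+e^{-\vartheta x})^{-1}$, with $\vartheta$ a small absolute constant. Let $\Upsilon$ be the even convex function with $\Upsilon(0)=0$ and

$$\Upsilon'(x)=j(x-a/8)-j(-x-a/8).$$

We measure distant atoms by

$$Y=\frac1N\sum_{i<j}\Upsilon(x_i-x_j),\qquad \mathcal N=\frac1N\sum_{i<j}|\Upsilon'(x_i-x_j)| .$$

Jensen's inequality gives $\sum_i\Upsilon(y_i)\le2Y$, and therefore

$$\sum_i\big[\mathbf 1_{|y_i|>a/2}+(|y_i|-a)_+\big]\le CY.\tag{20}$$

Introduce the absorbing potential

$$R=\Gamma\Big(\sum_i\big[j(y_i-\tfrac34a)+j(-y_i-\tfrac34a)\big]\Big)^{1/2},\tag{21}$$

with $\Gamma\lesssim\eta^2\sigma$ fixed in Sec. V E. It satisfies $\sum_i|\partial_iR|\le\vartheta R$.

Unless $R$ is negligible, some $|y_i|$ exceeds $a/2$. Every atom is then farther than $a/4$ from one of the two outermost atoms, so $\mathcal N\ge1/4$. Hence

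$$R\le4R\mathcal N+{\rm negl}.\tag{22}$$

Let $\Psi$ solve $i\partial_t\Psi=(H-iR)\Psi$, with $\Psi(0)=\psi_0\otimes\phi$ and

$$\psi_0(s)=\pi^{-1/4}\exp\big[-\tfrac12(s+\Lambda^3)^2+ip_0s/h\big],\qquad c\le p_0\le C.\tag{23}$$

We follow $\Psi$ for $0\le\tau\le C\Lambda^3$. The absorber is only a device of the proof, and Lemma 4 removes it.

Conjugation by $e^{\pm p/h}$ shifts $s$ by $\mp i$ in (14) and commutes with $R$. Since $v$ is bounded in strips,

$$\|e^{\pm p/h}\Psi(\tau)\|\le e^{C(1+\tau)/h}.$$

So $\Psi$ is negligible on $|p|\ge\Lambda^4/2$. From now on, all symbols carry a smooth cutoff that equals one for $|p|\le\Lambda^4$ and vanishes for $|p|\ge2\Lambda^4$. The terms generated by this cutoff are negligible on $\Psi$, and we omit them.

Our basic quantities are

$$G_i=(D_i+\hat\gamma_i-\bar\gamma)\Psi,\qquad K=\sum_i\|G_i\|^2,\tag{24}$$

where $\gamma_i=\gamma(y_i)$ and $\bar\gamma=N^{-1}\sum_j\hat\gamma_j$. Note that $\sum_iG_i=0$. For a function $\rho$ of the relative coordinates, we write $\langle\rho\rangle=\langle\Psi,\rho\Psi\rangle$ and $K_\rho=\sum_i\langle G_i,\rho G_i\rangle$.

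### C. Distant atoms

**Lemma 2.** *For $\rho=1$ and for $\rho=R$, we have $\langle\rho\mathcal N\rangle\le CK_\rho+{\rm negl}$, with an absolute constant $C$.*

*Proof.* From the definitions,

$$|\partial_iY|\le\min(1,\mathcal N),\qquad\sum_i|\partial_iY|^2\le\sum_i|\partial_iY|\le2\mathcal N,\qquad\sum_i\partial_i^2Y\le2\vartheta\mathcal N+{\rm negl}.$$

Order the atoms from left to right, and put $c_{ij}=\Upsilon'(x_i-x_j)$ for $j<i$. This increases with $i-j$ when either index is fixed. Apply Chebyshev's sum inequality at fixed $i$ and at fixed $j$, and average the results:

$$\sum_{j<i}c_{ij}(i-j)\ge\frac14\sum_{j<i}c_{ij}(i+N-j+1)\ge\frac N4\sum_{j<i}c_{ij}.$$

Since $A_i-A_j=2(i-j)/N$, it follows that $\sum_iA_i\partial_iY\ge\mathcal N/2$. Integration by parts now gives

$$\operatorname{Re}\sum_i\langle\rho\,\partial_iY\,\Psi,D_i\Psi\rangle=\Big\langle\sum_i\big[\rho A_i\partial_iY-\tfrac12\partial_i(\rho\,\partial_iY)\big]\Big\rangle\ge(\tfrac12-2\vartheta)\langle\rho\mathcal N\rangle-{\rm negl}.$$

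By (24) and $\sum_i\partial_iY=0$, the left side is at most $\sqrt{2\langle\rho\mathcal N\rangle K_\rho}+O(\eta^2)\langle\rho\mathcal N\rangle$. The claim follows. ∎

### D. Density fluctuations

Write $\hat M=\tanh+\mathrm{Op}(M-\tanh)$, and define

$$Q=N\int_I\|(M_{\rm e}(y)-\hat M(y))\Psi\|^2dy+\sum_i\|\mathbf 1_I(y_i)(A_i-\hat M(y_i))\Psi\|^2 .$$

**Lemma 3.** $Q\lesssim K+\langle Y\rangle+1$.

*Proof.* First freeze $(s,p)$, so that $\gamma$ and $M$ are ordinary functions. Let $\Phi$ be any internal wavefunction. Expectations and $K$ refer to $\Phi$ until the last step. Put $\delta M=M_{\rm e}-M$.

*Step 1: a deterministic bound.* Subtracting $\mathcal E[M]=0$ from $\mathcal E[M_{\rm e}]$ gives

$$\delta M'+\alpha\,\delta M=\mathcal E[M_{\rm e}]+J_1,\qquad \alpha=M_{\rm e}+\tanh,\qquad\|J_1\|_2\lesssim\eta^2\|\delta M\|_2 .$$

Write the right side as $z'$, with $\|z\|_2$ bounded by its $H^{-1}(I)$ norm. Then $z_1=\delta M-z$ solves $z_1'+\alpha z_1=-\alpha z$.

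The function $\alpha$ is increasing and $|\alpha|\le2$. Integrate outward from the point $y_0$ where it changes sign, or from the appropriate endpoint if there is none. All integrating factors are then at most one.

The homogeneous solution lies between $e^{-2|y-y_0|}$ and $1$, so its coefficient is controlled by $\int_I\delta M$ and $\|z\|_2$. Absorbing $J_1$, we obtain

$$\|\delta M\|_2\lesssim\|\mathcal E[M_{\rm e}]\|_{H^{-1}}+\Big|\int_I\delta M\Big| .\tag{25}$$

Since $\sum_i y_i=0$, (18) and (20) bound the last term by $\min(CY/N,2a)$. Its square is therefore $O(Y/N)$.

*Step 2: the $H^{-1}$ norm.* For $n\ge1$, let $\zeta_n=n^{-1}\sin[\pi n(y+a)/2a]$ and $\Theta(y)=\int_y^a\zeta_n$. Then

$$\|\Theta\|_\infty\lesssim n^{-2},\qquad\|\Theta'\|_\infty\lesssim n^{-1},\qquad\|\Theta''\|_\infty\lesssim1 .$$

The derivative of $\mathcal E[M_{\rm e}]$ is $M_{\rm e}''+(M_{\rm e}^2)'+2\beta M_{\rm e}'$. Hence $\int\zeta_n\mathcal E[M_{\rm e}]=4Z_n$, where

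$$Z_n=\frac1N\sum_i\big[\Theta(y_i)(A_i+\beta(y_i))-\tfrac12\Theta'(y_i)\big].$$

We have $|\partial_iZ_n|\lesssim1/N$. No delta functions appear, because $(\Theta(y_i)-\Theta(y_j))\operatorname{sgn}(y_i-y_j)$ is Lipschitz.

Let a bar denote the average over atoms, and put $b_i=Z_n(\Theta(y_i)-\bar\Theta)$. Integration by parts gives

$$\operatorname{Re}\sum_i\langle b_i\Phi,G_i\rangle=\Big\langle NZ_n^2-NZ_n\bar\Theta\bar\beta+\tfrac12Z_n\overline{\Theta'}-\tfrac12\sum_i(\Theta(y_i)-\bar\Theta)\,\partial_iZ_n\Big\rangle .$$

By Cauchy–Schwarz,

$$N\langle Z_n^2\rangle\lesssim n^{-4}\big(K+N\langle\bar\beta^2\rangle\big)+n^{-2}\|\Phi\|^2 .$$

By (16) and (18), $|\bar\beta|\lesssim\eta^2\|\delta M\|_2$. Also, $\|\mathcal E[M_{\rm e}]\|_{H^{-1}}^2\lesssim\sum_nZ_n^2$. Sum over $n$, insert the result in (25), and absorb the $\bar\beta$ term. This yields

$$N\langle\|\delta M\|_2^2\rangle\lesssim K+\langle Y\rangle+\|\Phi\|^2 .$$

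*Step 3: the values at the atoms.* Fill in each jump of $M_{\rm e}$ linearly. Since $A_i$ is the midpoint of a jump of size $2/N$,

$$\sum_{y_i\in I}\delta M(y_i)^2\le\frac N2\int_I\delta M^2\,dM_{\rm e}=\frac N2\int_I\delta M^2M'\,dy+\frac N6\big[\delta M^3\big]_{-a}^a .$$

The boundary term is at most $CY+{\rm negl}$, by Lemma 1 and (20). This proves the lemma for frozen $(s,p)$.

*Step 4: unfreezing.* Apply this result to $\Phi=(\mathcal B\Psi)(s,p)$ and integrate over phase space. The region $|p|>\Lambda^4$ contributes negligibly. Replacing $\gamma$ and $M-\tanh$ by their quantizations changes $\sqrt K$ and $\sqrt Q$ by $O(\sqrt{Nh}\,\eta^2)\lesssim1$. ∎

We record a consequence for the force. By (16),

$$\langle v'(s+\cdot/\sigma)\rangle_{M_{\rm e}}-f=-\frac1{2\sigma}\int_Iv''(s+y/\sigma)\,\delta M\,dy .$$

By (20), the first term on the left differs from $f_{\rm e}$ by at most $C\min(Y/N\sigma,1)$. Using (15) and $1/(\sigma\sqrt N)=\sqrt{h\eta}$, we get

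$$\|(f_{\rm e}-\hat f)\Psi\|\lesssim\sqrt{h\eta}\,\Big(1+\sqrt Q+\sqrt{\sigma\langle Y\rangle}\Big).\tag{26}$$

Similarly, $\|\bar\gamma\Psi\|\lesssim\eta^2\sqrt{(Q+1)/N}$.

### E. The growth of the internal excitation

**Lemma 4.** *For $0\le\tau\le C\Lambda^3$,*

$$K\lesssim\eta^2,\qquad\|(f_{\rm e}-\hat f)\Psi\|\lesssim\sqrt{h\epsilon},\qquad\|\Psi(t)-e^{-iHt}\Psi(0)\|\lesssim\sqrt\epsilon .\tag{27}$$

*Proof.* The key fact is that $D_i$ commutes with $H_0$ on bosonic wavefunctions. To see this, write $\Psi=\phi\,\Xi$. On $\Xi$, the operator $D_i$ acts as $\partial_i$, and the internal Hamiltonian acts as $\sum_j(-\frac12\partial_j^2+A_j\partial_j)$. Their commutator is

$$\sum_j(\partial_iA_j)\,\partial_j\Xi=\frac2N\sum_{j\ne i}\delta(x_i-x_j)(\partial_i-\partial_j)\Xi ,$$

which vanishes by exchange symmetry.

The drift $A_j$ is bounded, so elliptic regularity gives $\Xi\in H^2_{\rm loc}$ and $G_i\in H^1$ for $\Psi$ in the domain of $H$. The traces above therefore exist. The equations below hold in $H^{-1}$, with $H$ extended to nonsymmetric functions by the same quadratic form.

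Put $\kappa_i=\gamma'(y_i)$. The other commutators are

$$\Big[D_i,\sum_jV(x_j)\Big]=V'(x_i)-\frac1N\sum_jV'(x_j),$$

$$[\hat\gamma_i,H]=\tfrac12(1-\tfrac1N)\hat\kappa_i'+\hat\kappa_i(D_i-A_i)+i\eta\,\mathrm{Op}(p\partial_s\gamma_i-f_{\rm e}\partial_p\gamma_i)+O(h\eta^3).$$

Substitute $D_i\Psi=G_i-(\hat\gamma_i-\bar\gamma)\Psi$ and use (19). We find $i\partial_tG_i=(H-iR)G_i+\Sigma_i$, up to a vector independent of $i$, where

$$\begin{aligned}\Sigma_i={}&\hat\kappa_iG_i-\hat\kappa_i\big(A_i-\hat M(y_i)\big)\Psi+\hat\kappa_i\bar\gamma\Psi-i\eta\,\mathrm{Op}(\partial_p\gamma_i)(f_{\rm e}-\hat f)\Psi\\&+\mathbf 1_{|y_i|>a}\hat B_i\Psi-i(\partial_iR)\Psi+O(h\eta^3+\eta^2/N).\end{aligned}\tag{28}$$

Here $B_i=i\eta\mathcal D\gamma_i+V'(\sigma s+y_i)-c_*$, so $\|\hat B_i\|\lesssim\eta^2\sigma$. Vectors independent of $i$ drop out because $\sum_iG_i=0$. Hence

$$\frac{dK}{dt}=-2K_R+2\operatorname{Im}\sum_i\langle G_i,\Sigma_i\rangle .$$

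Choose $\Gamma=2\sup\|\hat B_i\|/\vartheta$. The terms containing $\hat B_i$ and $\partial_iR$ then contribute at most $4\vartheta\sqrt{K_R\langle R\rangle}$. By (22) and Lemma 2, $\langle R\rangle\le CK_R+{\rm negl}$. For small $\vartheta$, these terms are therefore absorbed by $-2K_R$.

For the remaining terms, use $\|\hat\kappa_i\|\lesssim\eta^2$, the fact that $\kappa_i=0$ outside $I$, Lemma 3 and (26). The result is

$$\frac{dK}{dt}\le O(\eta^2)\sqrt K\,\sqrt{K+\langle Y\rangle+1}+{\rm negl}.\tag{29}$$

Absorption can only decrease $\langle Y\rangle$. By Lemma 2,

$$\frac{d\langle Y\rangle}{dt}\le\operatorname{Im}\sum_i\langle\partial_iY\,\Psi,D_i\Psi\rangle\le\sqrt{2\langle\mathcal N\rangle K}+O(\eta^2)\langle\mathcal N\rangle\le CK+{\rm negl}.\tag{30}$$

Initially $K$ is negligible, because $D_i\phi=0$ and $\gamma$ is negligible near $s=-\Lambda^3$. So is $\langle Y\rangle$, by (5). The total time is $O(1/\eta)$.

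As long as $K+\langle Y\rangle\le1$, (29) gives $K\lesssim\eta^2$, and then (30) gives $\langle Y\rangle\lesssim\eta$. By continuity these bounds hold on the whole interval. Since $\sigma\eta=\sqrt\lambda$, (26) gives the force estimate.

Finally, (20) gives $\|R\Psi\|\lesssim\eta^2\sigma\sqrt\eta$. By Duhamel's formula, removing $R$ costs $O(\sigma\eta^{3/2})=O(\sqrt{\lambda\eta})$. ∎

## VI. The passage over the barrier top

It remains to show that the soliton leaves the barrier in the time covered by Lemma 4, and that some energy gives a balanced splitting.

Let $b$ be an $O(1)$ symbol varying on a scale $d\ge\sqrt h$. It commutes with $R$ and with the internal Hamiltonian. By (15) and (27),

$$\partial_\tau(\hat b\Psi)=-\frac i\eta(H-iR)\,\hat b\Psi+\mathrm{Op}(\partial_\tau b+\mathcal Db)\Psi+O\Big(\frac{\sqrt{h\epsilon}}d+\frac h{d^2}\Big).\tag{31}$$

The first term on the right cannot increase $\|\hat b\Psi\|$.

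### A. The separatrix

Write $f=\tilde f(s,p^2)$, and solve $w'=-2\tilde f(s,w)$ with $w(0)=0$. By Lemma 1,

$$w=2[U(0)-U(s)]+O\big(\eta^2\min(s^2,1)\big).$$

The function $u=s\sqrt{w/s^2}$ is smooth and odd, with bounded derivatives. It satisfies $u'\ge c$ for $|s|\le1$, $|u|\ge c$ for $|s|\ge1$, and $u'\ge-O(\eta^2)$ everywhere.

Define $e=p^2-u^2$ and $\xi=p-u$. Then $f+uu'=b_0e$ for a symbol $b_0\lesssim\eta^2$, and

$$\mathcal De=-2pb_0e,\qquad\mathcal D\xi=-u'\xi-b_0e .\tag{32}$$

Put $\delta=\sqrt h\,\epsilon^{1/4}$. In (23), take $p_0^2=u(\infty)^2+e_0$ with $|e_0|\le\delta$. All these values of $p_0$ give energies in the range stated in the Theorem.

Initially $\|(\hat e-e_0)\Psi\|\lesssim h$. Equations (31) and (32) and Gronwall's inequality give

$$\|(\hat e-e_0)\Psi\|\lesssim\sqrt{h\epsilon},\qquad\|\hat e\Psi\|\lesssim\delta .\tag{33}$$

### B. Escape from the top

Let $\chi(s,\tau)$ be the logistic function of $c_1\big(\tau-\tau_1+C_1\sqrt{1+s^2}\big)$, with $\tau_1=3C_1\Lambda^3$. By (32) and $(p+u)\xi=e$,

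$$(\partial_\tau+\mathcal D)(\chi\xi)=\big[\partial_\tau\chi-(\chi u)'\big]\xi+(\chi'-\chi b_0)e .$$

The bracket equals

$$\chi\Big[c_1(1-\chi)\Big(1-\frac{C_1su}{\sqrt{1+s^2}}\Big)-u'\Big].$$

For small $c_1$ and large $C_1$, this is at most $O(\eta^2)\chi$. Thus (31) and (33) give

$$\frac d{d\tau}\|\mathrm{Op}(\chi\xi)\Psi\|\le O(\eta^2)\|\mathrm{Op}(\chi\xi)\Psi\|+O(\delta).$$

Initially this norm is negligible. For $\tau\ge\tau_1$ we have $\chi\ge1/2$, and so

$$\|(p-u)\Psi\|\lesssim\delta\qquad(\tau\ge\tau_1).\tag{34}$$

Since $\delta\ll\sqrt h$, the uncertainty principle forces $s$ to spread. Precisely, the one-dimensional Sobolev inequality for $e^{-i\int u/h}\Psi$ bounds the probability density of $s$ by $O(\delta/h)$. Hence $|s|\le2\sqrt h$ has probability $O(\epsilon^{1/4})$ at $\tau_1$.

Let $\chi_0$ be a smooth even function, nonincreasing in $|s|$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Let $d(\tau_1)=\sqrt h$ and $\dot d=c\min(d,1)$. For small $c$, we have $|u(s)|\ge|s|\dot d/d$ whenever $d\le|s|\le2d$. The continuity equation then gives

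$$\frac d{d\tau}\langle\chi_0(s/d)\rangle\le\frac Cd\,\|(p-u)\Psi\|\lesssim\epsilon^{1/4}.$$

The width $d$ reaches $\Lambda^3$ at a time $\tau_2\le C\Lambda^3$, which fixes the time interval used in Sec. V. Therefore

$$\|\mathbf 1_{|s|\le\Lambda^3}\Psi(\tau_2)\|\lesssim\epsilon^{1/8}.\tag{35}$$

### C. Reflection and transmission at the ends of the energy window

Now let $d=c\sqrt\delta$. Let $\chi_1$ be a smooth step rising from $0$ to $1$ on $[-1,1]$.

- For $e_0=-\delta$, take $b=\chi_1(s/d)$. On the support of $\mathcal Db=p\chi_1'/d$ we have $e-e_0\ge p^2+\delta/2$.
- For $e_0=+\delta$, take $b=\chi_1(-p/d)$. On the support of $\mathcal Db=f\chi_1'/d$ we have $e_0-e\ge u^2+\delta/2$, and also $|f|\lesssim|u|$.

In both cases $\mathcal Db=b_1(e-e_0)$, with $|\partial^\alpha b_1|\lesssim\delta^{-1}d^{-|\alpha|}$. By (15), (31), (33) and $h\lesssim\epsilon^3$,

$$\frac d{d\tau}\|\hat b\Psi\|\le O\Big(\frac{\sqrt{h\epsilon}}\delta+\frac h{\delta^{3/2}}\Big)\lesssim\epsilon^{1/4}.\tag{36}$$

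Initially $\hat b\Psi$ is negligible. So at $\tau_2$ the soliton is reflected if $e_0=-\delta$, and transmitted if $e_0=+\delta$, up to an amplitude $O(\epsilon^{1/4})$.

### D. The scattering amplitudes

For $|s|\ge\Lambda^3/2$ the dressing $\gamma$ is negligible. There the bound $K\lesssim\eta^2$ controls the internal energy in (3). The gap (4) and the bound (35) give

$$\Psi(\tau_2)=\psi_1\otimes\phi+O(\epsilon^{1/8}),\qquad\psi_1=\langle\phi|\Psi(\tau_2)\rangle .$$

Moreover $\|s\psi_1\|+\|p\psi_1\|\lesssim1$, since $d\|s\Psi\|/d\tau\le\|p\Psi\|\lesssim1$.

By (34) and (35), $\psi_1$ is within $O(\epsilon^{1/8})$ of a sum of two strictly outgoing packets. They are obtained by smooth cutoffs, first to $\pm s\ge\Lambda^3/2$ and then to $\pm p\in[u(\infty)/2,\,2u(\infty)]$. Nonstationary phase and (5) make Cook's integral negligible for these packets. The same holds for $\psi_0$ backward in time.

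Using the last bound in (27), we conclude that

$$\Omega_-\psi_0=\Omega_+\tilde\psi+O(\epsilon^{1/8}),\qquad\|s\tilde\psi\|\lesssim1,\tag{37}$$

where $\tilde\psi$ is $\psi_1$ propagated freely back to $\tau=0$.

Regard $\mathsf t$ and $\mathsf r$ as functions of the wavenumber $z=p/h$, and put

$$\mathcal G_\nu(z)=(\pi\nu^2)^{-1/4}e^{-(z-p_0/h)^2/2\nu^2}.$$

Equation (37) has two consequences.

1. The inelastic probability obeys $\int(1-|\mathsf t|^2-|\mathsf r|^2)\,\mathcal G_1^2\,dz\lesssim\epsilon^{1/4}$.
2. Each of $\mathsf t\mathcal G_1$ and $\mathsf r\mathcal G_1$ is within $O(\epsilon^{1/8})$ in $L^2$ of a function with $O(1)$ norm in $H^1$. Such a function is Hölder continuous with exponent $1/2$.

Take $\nu=\epsilon^{1/8}$, which corresponds to the width $\delta X$ in the Theorem. Since $\mathcal G_\nu\le\nu^{-1/2}\mathcal G_1$, the first consequence gives the first bound in (11).

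For the second, multiply by $\mathcal G_\nu/\mathcal G_1$ and freeze the Hölder function at $z=p_0/h$. This produces constants $\mathsf t_0,\mathsf r_0$ with

$$\|(\mathsf t-\mathsf t_0)\mathcal G_\nu\|+\|(\mathsf r-\mathsf r_0)\mathcal G_\nu\|\lesssim\epsilon^{1/8}\nu^{-1/2}+\nu^{1/2}\lesssim\epsilon^{1/16}.$$

This is the second bound in (11). Both bounds involve only the momentum distribution of the packet, so they hold for any center and, by parity, for either direction.

The integral $\int(|\mathsf t|^2-|\mathsf r|^2)\,\mathcal G_\nu^2\,dz$ is continuous in $p_0$. By (36), it equals $-1+O(\epsilon^{1/8})$ at $e_0=-\delta$ and $1+O(\epsilon^{1/8})$ at $e_0=\delta$. We choose $p_0$ where it vanishes, and set $P_0=N\sqrt\lambda\,p_0$.

Then $|\mathsf t_0|^2$ and $|\mathsf r_0|^2$ both equal $\frac12+O(\epsilon^{1/16})$. The constraint $|\mathsf t\pm\mathsf r|\le1$ forces $\operatorname{Re}(\mathsf t_0\overline{\mathsf r_0})=O(\epsilon^{1/16})$. This gives (12) and completes the proof of the Proposition and of the Theorem. ∎

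## VII. Conclusions

For large solitons, the number of energetically open ionization channels does not determine the fringe contrast. A barrier of any fixed width gives ideal $N$-fold fringes at energies sufficient to remove $N/(\ln N)^{2k}$ atoms. A polylogarithmic increase in its width gives ideal fringes above the complete dissociation threshold.

The result has limits. It is asymptotic in $N$, so it says nothing quantitative about the six-atom data of Refs. [6,7]. We have not computed $k$ or $N_0$, or estimated how small $\omega$ must be. The barrier may be arbitrarily narrow, but it is smooth, and an exact delta barrier is not covered.

For a fixed width, the theorem stops a polylogarithmic factor short of $E_{\rm diss}$. We expect some such factor to be necessary, because a mean-field soliton should radiate of order $Ne^{-c/\eta}$ atoms. We have not proved this.
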